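\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\calA{\mathcal{A}}
\newcommand\calT{\mathcal{T}}
\newcommand\calS{\mathcal{S}}
\newcommand\dlcs{d_{\mathit{lcs}}}
\newcommand\ddl{d_{\mathit{dl}}}
\newcommand\dom{\mathit{dom}}
\newcommand\dia[2]{\mathit{dia}_{#2}(#1)}

\title{Edit Distance of Finite State Transducers by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance between two word-to-word functions is the supremum, over all inputs, of the distance between their outputs. A theorem of Aiswarya, Manuel and Sunny states that it is computable for functional transducers under the Hamming, transposition and conjugacy distances and the Levenshtein family of distances.

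We give a short, self-contained proof. Once the two outputs are synchronised into an automaton with $n$ states, each of these distances is either infinite or at most $2n(n!+2n)$. Its finiteness is therefore decided by one inclusion test between regular languages. The bound is obtained by pumping loops, without the common witness theorems on which the original proof rests. The proof also repairs the case of the conjugacy distance, where the characterisation used in the April 2024 version of their paper fails.
\end{abstract}

\section{Introduction}

An edit distance compares two words by counting the elementary operations that turn one into the other. Aiswarya, Manuel and Sunny~\cite{AMS} used such distances to compare finite state transducers. Two transducers with the same domain are \emph{$k$-close} if their outputs on each input are at most $k$ edits apart, and \emph{close} if they are $k$-close for some $k$.

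For example, on the domain $a^*ba^*$, let $\calT$ copy its input and let $\calS$ move the letter $b$ to the end. Their outputs form the pairs
\begin{equation}\label{eq:example}
(a^iba^j,\ a^{i+j}b),\qquad i,j\geq 0.
\end{equation}
Two substitutions always suffice, so $\calT$ and $\calS$ are close for the Hamming distance. They are not close if the only edit is a swap of adjacent letters, since $j$ swaps are needed.

The main theorem of~\cite{AMS} says that closeness and $k$-closeness of functional transducers are decidable, and their distance computable, for the six metrics of Table~\ref{table:edits}. The difficult part is closeness, where no value of $k$ is given. We prove the whole theorem (Theorem~\ref{thm:main}) by showing that a single, explicit value of $k$ has to be tried (Theorem~\ref{thm:gap}).

The central case is the conjugacy distance, which counts cyclic shifts. Suppose that its maximum $k$ is finite but very large, and take a suitable pair of outputs attaining it. A three-line computation with words shows that this pair still matches under rotation by $k$ after any loop is pumped. But the pair does not match under rotation by $k-n!$, and pumping a loop between the two mismatched letters moves them exactly $k$ apart. This contradiction bounds $k$. The Levenshtein family follows by applying the bound to the loops at each state. The Hamming and transposition distances need only one use of the pigeonhole principle.

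Two standard facts are used without proof: inclusion of regular languages is decidable, and rational relations are effectively closed under composition~\cite{EM}.

\subsection{Related Work}

The proof in~\cite{AMS} decides $k$-closeness with distance automata. For closeness under the Levenshtein and conjugacy distances, it rewrites a rational expression as a sum of sumfree expressions and invokes the common witness theorems of a companion paper~\cite{AMSconj}. Those theorems are established there by a case analysis running over several sections. The Hamming and transposition distances have separate characterisations, in terms of the borders and interiors of loops. None of this machinery is needed here.

We do retain several ideas from~\cite{AMS}: the passage to the diameter of a relation, the iteration of a mismatch that lies on a loop, and the observation that closeness forces loops to be conjugate, of which Lemma~\ref{lem:loops} is a quantitative form. Our test for $k$-closeness is the one used in~\cite{AMS} for the index of a relation. The synchronisation lemma is due to Frougny and Sakarovitch~\cite{FS}, extending a theorem of Eilenberg and Sch\"utzenberger~\cite{Eilenberg}. The description of conjugacy by the equation $uz=zv$ is due to Lyndon and Sch\"utzenberger~\cite{LS}, and the computation in Lemma~\ref{lem:pump} is of a kind familiar from the twinning property~\cite{Choffrut}.

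The closest later work is by Dartois, H\'eam, Jecker and Vescovo~\cite{DHJV}. They determine the complexity of these problems for the Hamming distance, and prove that a finite Hamming distance is at most quadratic in the size of the transducers. For that metric their bound is much sharper than ours. Filiot, Jecker, Madnani and Sunny~\cite{FJMS} study approximate determinisation, and Mathew and Sunny~\cite{MS} treat finite-valued transducers. Both papers quote the functional case from~\cite{AMS}. To our knowledge, the pumping argument of Proposition~\ref{prop:conj} and its use for the Levenshtein family are new.

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:distance} decides $k$-closeness and derives the main theorem from the bound. Section~\ref{sec:closeness} proves the bound, and Section~\ref{sec:conclusion} discusses what the proof does and does not give.

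\section{Preliminaries}\label{sec:prelim}

Alphabets are finite. We write $\epsilon$ for the empty word, $|u|$ for the length of $u$, and $u_i$ for its $i$-th letter. An NFA is a nondeterministic finite automaton without $\epsilon$-moves. An automaton is \emph{trim} if each of its states lies on an accepting run.

\subsection{Finite State Transducers}

A \emph{transducer} from $A^*$ to $B^*$ is an NFA over $A$ whose transitions and final states carry words of $B^*$. An accepting run outputs the concatenation of the words on its transitions, followed by the word on its last state. The transducer $\calT$ is \emph{functional} if all accepting runs on an input $w$ have the same output $\calT(w)$. Its domain $\dom(\calT)$ is the language of the NFA.

A relation $R\subseteq B^*\times B^*$ is \emph{rational} if it is accepted by a finite automaton whose transitions are labelled by pairs of words, concatenated componentwise. Rational relations are always given by such automata.

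\subsection{Metric on Words, Edit Distances}

For each row of Table~\ref{table:edits}, $d(u,v)$ is the least number of edits leading from $u$ to $v$, or $\infty$ if there is no such sequence. The last three rows form the \emph{Levenshtein family}. From now on, $d$ denotes one of these six metrics.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Metric & Symbol & One edit\\
\hline
Hamming & $d_h$ & substitute a letter\\
Transposition & $d_t$ & swap two adjacent letters\\
Conjugacy & $d_c$ & move a letter from one end to the other\\
Longest common subsequence & $\dlcs$ & insert or delete a letter\\
Levenshtein & $d_l$ & insert, delete or substitute\\
Damerau--Levenshtein & $\ddl$ & insert, delete, substitute or swap\\
\hline
\end{tabular}
\caption{The six edit distances.}\label{table:edits}
\end{table}

An edit changes the length by at most one, so $\bigl||u|-|v|\bigr|\leq d(u,v)$. Every edit can be simulated by at most one deletion and one insertion, so $\dlcs\leq 2d$. In the Levenshtein family we also have $d\leq\dlcs$. Finally, $\dlcs(uu',vv')\leq\dlcs(u,v)+\dlcs(u',v')$.

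\section{Distance between Transductions}\label{sec:distance}

\subsection{Comparing Transducers}

\begin{definition}[\cite{AMS}]
The \emph{diameter} of a relation $R$ is $\dia{R}{d}=\sup\{d(u,v)\mid (u,v)\in R\}$, with $\sup\emptyset=0$. The \emph{distance} $d(\calT,\calS)$ between two functional transducers is $\infty$ if their domains differ. Otherwise it is the diameter of
\[
R_{\calT,\calS}=\{(\calT(w),\calS(w))\mid w\in\dom(\calT)\}.
\]
They are \emph{close} if $d(\calT,\calS)<\infty$, and \emph{$k$-close} if $d(\calT,\calS)\leq k$.
\end{definition}

Equality of the domains is decidable. When it holds, $R_{\calT,\calS}$ is rational: take the product of the two transducers, label each transition by its two outputs, and emit the final outputs on a transition to a new final state. It therefore suffices to compute diameters of rational relations.

\subsection{Diameter of a Rational Relation}

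Let $\#$ be a new letter and $C=B\cup\{\#\}$. For $u,v\in B^*$, pad the shorter word on the right with $\#$'s to the length of the longer, and read the two in parallel. This gives a word $u\otimes v$ over $C\times C$. Put $R^\otimes=\{u\otimes v\mid (u,v)\in R\}$. We say that $R$ has \emph{bounded delay} if $\bigl||u|-|v|\bigr|$ is bounded on $R$. A relation without bounded delay has infinite diameter for all six metrics.

\begin{lemma}[Synchronisation \cite{FS}]\label{lem:sync}
One can decide whether a rational relation $R$ has bounded delay and, if it does, construct an NFA for $R^\otimes$.
\end{lemma}

\begin{proof}
Trim the automaton of $R$ and split its transitions so that each carries at most one letter in all. Let $r$ be the number of states. Call $|u|-|v|$ the delay of a path labelled $(u,v)$. If some simple cycle has nonzero delay, iterating it shows that $R$ does not have bounded delay. Otherwise, deleting simple cycles shows that every path has delay less than $r$ in absolute value.

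In the latter case, build an automaton that stores a state and two buffers $x,y$, initially empty, of at most $r$ letters each. It can simulate a transition by an $\epsilon$-move, appending the label to the buffers. It can read $(a,b)$ by removing $a$ from the front of $x$ and $b$ from the front of $y$. From a final state it can finish by reading $x\otimes y$. Every word it accepts lies in $R^\otimes$. Conversely, it can simulate any accepting run without overflow, by reading whenever both buffers are nonempty. Now remove the $\epsilon$-moves.
\end{proof}

\begin{proposition}\label{prop:kclose}
Given a rational relation $R$ and $k\geq0$, one can decide whether $\dia{R}{d}\leq k$.
\end{proposition}

\begin{proof}
Let $E_k=\{(u,v)\mid d(u,v)\leq k\}$, so that $I=E_0$ is the identity relation. The relation $E_1$ is the union of $I$ and finitely many products of the forms $I\,(x,y)\,I$, $(a,\epsilon)\,I\,(\epsilon,a)$ and $(\epsilon,a)\,I\,(a,\epsilon)$. It is therefore rational, and so is its $k$-fold composition $E_k$, which has bounded delay. If $R$ does not have bounded delay, answer no. Otherwise construct both $R^\otimes$ and $E_k^\otimes$ by Lemma~\ref{lem:sync}, and test whether $R^\otimes\subseteq E_k^\otimes$.
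\end{proof}

\subsection{Decidability Results}

The following bound is proved in Section~\ref{sec:closeness}.

\begin{theorem}[Gap theorem]\label{thm:gap}
If $R^\otimes$ is accepted by an NFA with $n$ states, then $\dia{R}{d}$ is either infinite or at most $2n(n!+2n)$.
\end{theorem}

\begin{theorem}[Main theorem of \cite{AMS}]\label{thm:main}
For every metric in Table~\ref{table:edits}, the diameter of a rational relation and the distance between two functional transducers are computable. In particular, closeness and $k$-closeness are decidable.
\end{theorem}

\begin{proof}
Let $R$ be rational. If it does not have bounded delay, return $\infty$. Otherwise construct an NFA for $R^\otimes$, with $n$ states say. Using Proposition~\ref{prop:kclose}, return the least $k\leq 2n(n!+2n)$ with $\dia{R}{d}\leq k$, or $\infty$ if there is none. This is correct by Theorem~\ref{thm:gap}. For transducers, compare the domains and take $R=R_{\calT,\calS}$.
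\end{proof}

\section{Closeness for Edit Distances}\label{sec:closeness}

In this section $\#$ is an ordinary letter. We identify a word $w$ over $C\times C$ with the pair $(u,v)$ of its two \emph{rows}, and write $d(w)$ for $d(u,v)$. Let $\calA$ be a trim NFA over $C\times C$ with at most $n$ states and nonempty language $L$. A \emph{loop} is a word read along a path from a state to itself. We show that, whenever the diameter on the left is finite,
\begin{align*}
\dia{L}{d_c}&<n!+2n &&\text{(Proposition~\ref{prop:conj})},\\
\dia{L}{\dlcs}&\leq 2n(n!+2n) &&\text{(Proposition~\ref{prop:lev})},\\
\dia{L}{d_h},\ \dia{L}{d_t}&\leq n^2 &&\text{(Proposition~\ref{prop:ham})}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:gap} from these bounds]
Let $R$ be nonempty with finite diameter, and let $L=R^\otimes$. For $d_c$, $d_h$ and $d_t$, related words have equal length, so there is no padding and $L=R$. For $d$ in the Levenshtein family,
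\[
d(u,v)\leq\dlcs(u,v)\leq\dlcs(u\otimes v)\leq\dlcs(u,v)+\bigl||u|-|v|\bigr|\leq 3\,d(u,v),
\]
where the second inequality follows by erasing $\#$ throughout an edit sequence. Hence $\dia{L}{\dlcs}$ is finite and bounds $\dia{R}{d}$.
\end{proof}

\subsection{Closeness w.r.t.~Conjugacy and Levenshtein distances}

\begin{definition}
An integer $s$ is an \emph{offset} of a nonempty word $w=(u,v)$ if $v_i=u_{i+s}$ for all $i$, positions being taken modulo $|w|$.
\end{definition}

Thus $d_c(w)$ is the least absolute value of an offset of $w$, or $\infty$ if there is none. Exchanging the rows negates the offsets, and the words $\alpha\beta$ and $\beta\alpha$ have the same offsets. Moreover,
\begin{equation}\label{eq:offset}
s\geq0\text{ is an offset of }(u,v)\iff uz=zv\text{ for some word $z$ of length }s.
\end{equation}
Indeed, the left side says that $u^\omega=zv^\omega$ for some $z$ of length $s$. This makes $uz$ and $zv$ prefixes of $u^\omega$ of equal length. Conversely, $uz=zv$ gives $u^jz=zv^j$ for all $j$, and so $u^\omega=zv^\omega$.

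\begin{lemma}\label{lem:pump}
Let $w_j=\alpha\gamma^j\beta$ with $\gamma$ nonempty. If $s$ is an offset of $w_N$ for some $N>|s|$, then $s$ is an offset of $w_j$ for every $j\geq1$.
\end{lemma}

\begin{proof}
By the two symmetries above, we may assume that $s\geq0$ and that $\alpha$ is empty. Write $\gamma=(x,y)$ and $\beta=(u,v)$. By~\eqref{eq:offset}, $x^Nuz=zy^Nv$ for some $z$ of length $s$.

Since $|zy|=s+|x|\leq N|x|$, both $z$ and $zy$ are prefixes of $x^N$. So $xz$ and $zy$ are prefixes of $x^{N+1}$ of equal length, and $xz=zy$. Now $x^Nuz=zy^Nv=x^Nzv$ gives $uz=zv$. Therefore $x^juz=x^jzv=zy^jv$ for every $j$.
\end{proof}

\begin{proposition}\label{prop:conj}
If $\dia{L}{d_c}$ is finite, then it is less than $n!+2n$.
\end{proposition}

\begin{proof}
Suppose that the diameter is an integer $k\geq n!+2n$. For nonempty $w\in L$, let $O(w)$ be the set of its offsets in $[-k,k]$. This set is nonempty, and $d_c(w)=k$ exactly when $O(w)\subseteq\{-k,k\}$. Among the words of $L$ with $d_c(w)=k$, choose $w=(u,v)$ with $O(w)$ minimal under inclusion. Exchanging the rows throughout $L$ if necessary, assume $k\in O(w)$. Note that $k<|w|$, since offsets can be reduced modulo $|w|$. Fix an accepting run on $w$.

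\emph{Pumping preserves the offset $k$.} Let $w=\alpha\gamma\beta$, where $\gamma$ is a nonempty loop of the run. Then $w_j=\alpha\gamma^j\beta\in L$ for all $j$. Lemma~\ref{lem:pump} gives $O(w_{k+1})\subseteq O(w)$, and equality holds by the choice of $w$. So $k$ is an offset of $w_{k+1}$ and, by Lemma~\ref{lem:pump} again, of every $w_j$ with $j\geq1$.

\emph{Some pumping destroys it.} Put $t=k-n!$. As $2n\leq t<k$, the integer $t$ is not an offset of $w$, so $v_i\neq u_{i+t}$ for some $i$. Going forward cyclically from $i$ to $i+t$, there are $t-1\geq2n-1$ positions strictly in between. The end of $w$ cuts them into at most two factors, one of which has length at least $n$. That factor contains a loop $\gamma$ of the run with $1\leq|\gamma|\leq n$. Take $j=1+n!/|\gamma|$. Passing from $w$ to $w_j$ inserts $n!$ positions between the two mismatched letters, which are then $t+n!=k$ apart. So $k$ is not an offset of $w_j$, a contradiction.
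\end{proof}

\begin{remark}\label{rem:counter}
Section~4.1 of the April 2024 arXiv version of~\cite{AMS} asserts that a rational relation has finite $d_c$-diameter if and only if all its pairs are conjugate, that is, at finite $d_c$-distance. The pairs~\eqref{eq:example} refute this: they are conjugate, but their distance $\min(i+1,j)$ is unbounded. The assertion was derived from a common witness theorem to which a later revision of~\cite{AMSconj} adds a second case. We have not consulted the thesis~\cite{Sunny}, where the point may also be addressed. Proposition~\ref{prop:conj} shows that the decidability statement stands.
\end{remark}

We now reduce the Levenshtein family to the conjugacy distance.

\begin{lemma}\label{lem:loops}
If $\dia{L}{\dlcs}=k<\infty$, then $d_c(\gamma)\leq k$ for every loop $\gamma$ of $\calA$.
\end{lemma}

\begin{proof}
Let $\gamma=(x,y)$ be a nonempty loop. As $\calA$ is trim, $L$ contains a word $\alpha\gamma^{3k+1}\beta$. Turn its first row into its second by at most $k$ insertions and deletions, and follow the middle $k+1$ copies of $x$. Each edit breaks at most one of them and moves each of the others by at most one place. So some copy survives intact, displaced by at most $k$ places from the copy of $y$ that it faced. That copy of $y$ has at least $k$ further copies on each side, so the surviving $x$ lies inside $y^{3k+1}$. Hence $x$ is obtained from $y$ by at most $k$ cyclic shifts.
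\end{proof}

\begin{proposition}\label{prop:lev}
If $\dia{L}{\dlcs}$ is finite, then it is at most $2n(n!+2n)$.
\end{proposition}

\begin{proof}
The loops at a state $q$ form the language of $\calA$ with $q$ as its only initial and final state. This language has finite $d_c$-diameter by Lemma~\ref{lem:loops}. Applying Proposition~\ref{prop:conj} to it, we get $\dlcs(\gamma)\leq2d_c(\gamma)\leq2(n!+2n-1)$ for every loop $\gamma$.

Given an accepting run on $w$, go to the last visit of its first state, take one transition, and repeat. This writes $w$ as a product of at most $n$ possibly empty loops and fewer than $n$ letters of $C\times C$. Each such letter costs at most two edits, so $\dlcs(w)\leq 2n(n!+2n-1)+2n$.
\end{proof}

\subsection{Closeness w.r.t.~Hamming and Transposition distances}

Call a word over $C\times C$ \emph{balanced} if each letter occurs equally often in its two rows. A position $i$ of $w=(u,v)$ is a \emph{defect} for $d_h$ if $u_i\neq v_i$. It is a \emph{defect} for $d_t$ if the prefix of $w$ of length $i$ is not balanced.

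\begin{lemma}\label{lem:defects}
Let $d\in\{d_h,d_t\}$. If $d(w)$ is finite and $w$ has $D$ defects, then $D\leq d(w)\leq D^2$.
\end{lemma}

\begin{proof}
For $d_h$ we have $d_h(w)=D$. For $d_t$, a swap changes the letter counts of at most one prefix, which gives the lower bound. For the upper bound, $w$ is balanced because $d_t(w)$ is finite. Cut $w$ after every position that is not a defect. Each block is balanced, and a block of length $\ell$ contains $\ell-1$ defects. Its rows can be made equal by at most $\binom{\ell}{2}\leq(\ell-1)^2$ swaps. Summing over the blocks gives at most $D^2$.
\end{proof}

\begin{proposition}\label{prop:ham}
Let $d\in\{d_h,d_t\}$. If $\dia{L}{d}$ is finite, then it is at most $n^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defects}, it suffices to show that no $w\in L$ has more than $n$ defects. If one does, an accepting run on it is in the same state after two of them. So $w=\alpha\gamma\beta$, where $\gamma$ is a nonempty loop of the run and both $\alpha$ and $\alpha\gamma$ end at a defect.

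In $\alpha\gamma^N\beta\in L$, every copy of $\gamma$ ends at a defect. This is clear for $d_h$. For $d_t$, the words $\alpha\beta$ and $\alpha\gamma\beta$ lie in $L$ and so are balanced; hence $\gamma$ is balanced. Since $\alpha$ is not balanced, neither is any $\alpha\gamma^j$. Thus $d(\alpha\gamma^N\beta)\geq N$ for every $N$, contradicting the finiteness of the diameter.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

One algorithm computes all six distances: synchronise the outputs, then test inclusion in $E_k^\otimes$ for $k$ up to an explicit bound. The only step that involves word equations is Lemma~\ref{lem:pump}.

The proof gives the computability theorem in full, but makes no attempt at efficiency. Synchronisation can increase the number of states exponentially, and the bound is factorial in that number. In particular, we do not recover the separate polynomial time and co-NP upper bounds of~\cite{AMS} for the Hamming and transposition distances, or their refinements in~\cite{DHJV}. Nor does our argument settle the exact complexity of closeness for the conjugacy distance and the Levenshtein family.

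\end{document}
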